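# Stable light bullets of arbitrary vorticity in Rydberg gases with a moiré lattice

Claude

*Autonomous unpublished manuscript*

**Abstract:** Numerical work has shown that a cold Rydberg gas with a moiré lattice (ML) can support stable three-dimensional (3D) light bullets (LBs) with vorticity $S=0$ or $1$. Here, we prove that the same model, with local defocusing and nonlocal focusing, supports stable LBs with any prescribed $S$. The result holds for a large blockade radius, a small twist angle (commensurate or not), and a sufficiently deep lattice. The twist pins the bullet, while the lattice maxima open dark channels through it. Each channel can carry an independently chosen topological charge. The LBs are local minimizers of the Hamiltonian, so their stability is nonlinear and holds against all small 3D perturbations over an unlimited distance.

## 1. Introduction

Light bullets (LBs) are optical pulses that are self-trapped in space and time [1,2]. In three dimensions (3D) they are threatened by collapse. Those carrying a vorticity $S$ also tend to split azimuthally, and the splitting usually becomes faster as $S$ grows.

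Rydberg gases under electromagnetically induced transparency provide a strongly nonlocal nonlinearity that can arrest collapse [3]. Moiré lattices (MLs), formed by two mutually twisted sublattices, support LBs [4] and 2D vortex solitons [5]. Li *et al.* [6] combined these ingredients and found stable fundamental, multipole and $S=1$ bullets numerically. They did not obtain stable bullets with $S>1$, and proposed that case for future work.

Other settings have since been explored. A Gaussian waveguide stabilizes bullets with $S=1$ [7], while those with $2\le S\le4$ remain limited by azimuthal instability [8]. A two-component Rydberg-dressed condensate with spin-orbit coupling supports stable 3D solitons with charges up to $(5,6)$, beyond which the stability domain of the toroidal states nearly vanishes [9]. High-charge droplets have also been found in a toroidal trap that confines all three directions [10]. In these works, stability is tested numerically for finitely many charges.

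The aim of this paper is to prove that the model of Ref. [6] has nonlinearly stable LBs of every charge, as well as stable multi-vortex LBs with arbitrary patterns of charges. We know of no earlier proof of this kind for 3D bullets. The protection mechanism is that of permanent currents, established for Ginzburg-Landau energies on prescribed multiply connected domains in Refs. [11-13]. Giant vortices in the hole of a trapped, rotating condensate were analyzed in Ref. [14]. Here, no domain or ring trap is prescribed, and nothing external confines the pulse in time. We must therefore show that the self-trapped bullet forms the holes itself and cannot slide off them. The last step, from minimization to stability, follows Cazenave and Lions [15].

## 2. The model

The probe field obeys [6]

$$i\psi_s+\nabla^2\psi+\frac{V_0}{(1+f_\theta)^2}\psi+\gamma|\psi|^2\psi+\alpha\,(K*|\psi|^2)\psi=0,\qquad K(\mathbf r)=\frac1{1+|\mathbf r|^6/R^6}. \tag{1}$$

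Here $s$ is the propagation distance, $\mathbf r=(x,y,\tau)$ includes the reduced time $\tau$, and $R$ is the blockade radius. The van der Waals coefficient is absorbed into $\alpha>0$, which we treat as independent of $R$. The local nonlinearity is defocusing, $\gamma<0$. The ML is given by

$$f_\theta=\sum_{j=1,2}V_j\left[\cos^2(x\cos\theta_j-y\sin\theta_j)+\cos^2(x\sin\theta_j+y\cos\theta_j)\right], \tag{2}$$

with $V_{1,2}>0$. The twist angle $\theta=\theta_2-\theta_1$ matters only modulo $\pi/2$. We orient the axes so that $V_1\theta_1+V_2\theta_2=0$, and set $W=V_1+V_2$. Then $f_0=W(\cos^2x+\cos^2y)$.

For a pulse of energy $U=\int|\psi|^2d\mathbf r$, define

$$L=\left(\frac{|\gamma|U}{V_0}\right)^{1/3},\qquad \kappa=\frac{\alpha L^9}{|\gamma|R^6},\qquad D=\frac RL,\qquad \Lambda=V_0L^2. \tag{3}$$

At fixed $\alpha,\gamma,\kappa$, both $L\propto R^{2/3}$ and $D\propto R^{1/3}$ grow with $R$. The substitution $\psi=(V_0/|\gamma|)^{1/2}e^{i(V_0+\alpha U)s}u(X,\zeta)$, with $X=\mathbf r/L=(X_\perp,X_3)$ and $\zeta=s/L^2$, gives $\|u\|_2=1$ and

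$$iu_\zeta=-\nabla^2u+\Lambda\left(w+|u|^2+\Phi[|u|^2]\right)u, \tag{4}$$

$$w=\omega(f_\theta(LX_\perp)),\quad \omega(f)=1-\frac1{(1+f)^2},\quad \Phi[\rho]=\kappa\,k*\rho,\quad k(X)=\frac{|X|^6}{1+|X|^6/D^6}.$$

For a perturbed pulse we keep the scales (3) and change $U$ only in the phase factor. Equation (4) is globally well posed in $H^1(\mathbb R^3)$ [16]. It conserves the norm and the Hamiltonian

$$H[u]=\int|\nabla u|^2+\Lambda F[|u|^2],\qquad F[\rho]=\int\left(w\rho+\tfrac12\rho^2+\tfrac12\rho\,\Phi[\rho]\right). \tag{5}$$

All terms in Eq. (5) are nonnegative, and $k\le D^6$. We call $\int\rho$ the mass of a density $\rho\ge0$. Its center $Z$ is defined by $\int\tanh(X_i-Z_i)\rho\,dX=0$, $i=1,2,3$. Unlike the center of mass, it is continuous in $L^1$.

To define vorticity, let $\delta,d$ be small constants, chosen below. The peaks of the untwisted potential near the axis form the set

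$$\mathcal P=\{P\in(\pi/L)\mathbb Z^2:\ |P|\le\delta/2\}.$$

Each peak has a *channel* $\{|X_\perp-P|\le d/L\}$, surrounded by the tube

$$T_P(z)=\left\{\big||X_\perp-P|-\pi/(2L)\big|\le d/L,\quad |X_3-z|\le\delta\right\}. \tag{6}$$

The tube consists of circles labeled by radius and height, and a field $u\in H^1$ is continuous on almost all of them. We say that $u$ has **charge $S$ at $P$** if, on more than $3/4$ of the circles of $T_P(Z_3)$, it has no zero and its phase increases by $2\pi S$.

## 3. Analytical results

We seek stationary solutions $\psi=\varphi(\mathbf r)e^{ibs}$ as local minimizers of $H$ at fixed norm.

**Theorem.** *Fix $\gamma<0$, $\alpha>0$ and $V_{1,2}>0$. There is a nonempty open set $\mathcal K\subset(0,\infty)$ such that, for each $\kappa\in\mathcal K$, there are $\delta,d,c_0,R_0>0$ with the following property. Let*

$$R\ge R_0,\qquad L=(\kappa|\gamma|R^6/\alpha)^{1/9},\qquad 0<|\theta|\le c_0/L,$$

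*and let $S_{\max}$ be any positive integer. If $V_0$ is large enough and $U=V_0L^3/|\gamma|$, then for every choice of integers $S_P$, $P\in\mathcal P$, with $|S_P|\le S_{\max}$, there is a nonempty set $\mathcal G\subset H^1$ such that:*

*(i) Each $u\in\mathcal G$ is a local minimizer of $H$ at unit norm and gives an exponentially localized LB with $b>V_0$. The set $\mathcal G$ is invariant under phase shifts and shifts of $X_3$, and is compact modulo the latter.*

*(ii) Each $u\in\mathcal G$ has charge $S_P$ at every $P\in\mathcal P$. As $V_0\to\infty$, the fraction of circles with this winding number tends to 1, and the share of $U$ inside the channels tends to 0.*

*(iii) The set $\mathcal G$ is orbitally stable. For every $\eta>0$, any solution of Eq. (4) that starts sufficiently close to $\mathcal G$ in $H^1$ stays within distance $\eta$ of $\mathcal G$, and keeps all its charges, for all $\zeta$.*

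Choosing $S_0=S$ and all other $S_P=0$ gives a bullet with one axial core of charge $S$. The number of available channels grows as $R^{4/3}$.

In Sec. 3.1 we determine the intensity profile from the Thomas-Fermi functional $F$. In Sec. 3.2 we restore diffraction and dispersion, and insert the vortices.

### 3.1 Zero-vorticity background

Let $w_0=\omega(f_0)$, and let $\langle\cdot\rangle$ be the average over its unit cell. The saddle and peak values of $w_0$ are $w_s=\omega(W)$ and $w_p=\omega(2W)$. Define

$$p(h)=\tfrac12\langle(h-w_0)_+^2\rangle,\qquad g=p',\qquad e(\sigma)=\sup_{h\ge0}\,[h\sigma-p(h)].$$

The function $g$ is $C^1$, vanishes for $h\le0$, and has $g'>0$ for $h>0$. Also, $e'=g^{-1}$ and $\sigma^2/2\le e\le\sigma^2/2+\sigma$. The envelope of a broad bullet will minimize

$$F_\infty[\sigma]=\int e(\sigma)+\frac\kappa2\iint|X-Y|^6\sigma(X)\sigma(Y),\qquad\sigma\ge0,\quad\int\sigma=1. \tag{7}$$

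Denote the minimum by $F_*$. For general attractive kernels, radial stationary profiles of such functionals need not be unique [17]. The sextic core of the Rydberg kernel allows a direct uniqueness proof.

**Lemma 1.** *Up to translation, $F_\infty$ has a unique minimizer $\sigma_*=g(h_*)$, where $h_*$ is a radially decreasing polynomial. The value $h_0=h_*(0)$ is continuous in $\kappa$ and takes every value in $(0,\infty)$.*

*Proof.* Minimizing sequences are bounded in $L^2$ and tight after translations, and $F_\infty$ is weakly lower semicontinuous. Hence a minimizer $\sigma$ exists. Its Euler-Lagrange equation is $\sigma=g(h)$ with $h=\text{const}-\kappa|X|^6*\sigma$, so its support is compact.

For a positive, strictly decreasing radial kernel, symmetric decreasing rearrangement strictly increases the interaction integral, unless the density is a translate of its rearrangement [18, Theorem 3.9]. Applying this to a kernel equal to $\text{const}-|X|^6$ on the relevant range, we may take $\sigma$ to be radial. Put $t=|X|^2$ and $m_j=\int t^j\sigma$. Angular averaging gives

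$$h=h_0-\kappa(At+Bt^2+t^3),\qquad (A,B)=7(m_2,m_1). \tag{8}$$

For arbitrary $A,B\ge0$, choose $h_0$ so that $\int g(h)=1$, and define the $C^1$ map $\mathcal T(A,B)=7(m_2,m_1)$. Compared with $A=B=0$, the density is increased inside some sphere and decreased outside it. Thus $0<\mathcal T\le\mathcal T(0,0)$ componentwise, and $\mathcal T$ maps a large rectangle into its interior. The Brouwer degree of $I-\mathcal T$ is therefore 1. The fixed point is unique if $\det(I-\mathcal T')>0$ at every fixed point (cf. Ref. [19]).

Let $d\nu=\kappa g'(h)dX$ and $C_{ij}=\int(t^i-\overline{t^i})(t^j-\overline{t^j})d\nu$, where bars denote $\nu$-averages. Differentiation gives

$$\det(I-\mathcal T')=(1+7C_{12})^2-49C_{11}C_{22}.$$

For any $c>0$,

$$2c\left(\sqrt{C_{11}C_{22}}-C_{12}\right)\le c^2C_{11}-2cC_{12}+C_{22}\le\int t^2(t-c)^2d\nu .$$

Taking $c=4m_1$, it suffices to prove

$$\int t^2(t-4m_1)^2d\nu<\tfrac87m_1. \tag{9}$$

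Put $v=t/m_1$ and $\lambda=m_2/m_1^2\ge1$. At a fixed point,

$$d\tilde\nu:=-X\cdot\nabla\sigma\,dX=m_1^3\,v(14\lambda+28v+6v^2)\,d\nu .$$

Integration by parts gives $\int d\tilde\nu=3$, $\int v\,d\tilde\nu=5$ and $\int v^2d\tilde\nu=7\lambda$. The left side of Eq. (9) equals $m_1\int Q\,d\tilde\nu$, with

$$Q=\frac{v(v-4)^2}{14\lambda+28v+6v^2}.$$

If $\lambda\ge7$, then $Q\le v/6$, so $\int Q\,d\tilde\nu\le5/6$. If $\lambda\le7$, we use

$$(14+28v+6v^2)\left(\tfrac14+\tfrac{v^2}{128}\right)-v(v-4)^2=\left(\tfrac72-9v+6v^2\right)+\tfrac{v^2}{64}\left(231-50v+3v^2\right).$$

Both quadratics have negative discriminants. Hence $Q\le1/4+v^2/128$, and $\int Q\,d\tilde\nu\le145/128<8/7$. This proves uniqueness, and the implicit function theorem gives continuity in $\kappa$.

Finally, the support lies in $t\le t_0=(h_0/\kappa)^{1/3}$. Then $m_j\le t_0^j$, and Eq. (8) gives $h\ge h_0/2$ for $t\le t_0/30$. The normalization implies

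$$30^{-3/2}g(h_0/2)\sqrt{h_0/\kappa}\le\frac3{4\pi}\le g(h_0)\sqrt{h_0/\kappa}.$$

So $h_0\to0$ as $\kappa\to0$, and $h_0\to\infty$ as $\kappa\to\infty$. ∎

We can now define the nonempty open set

$$\mathcal K=\{\kappa:\ w_s<h_0(\kappa)<w_p\}. \tag{10}$$

Physically, the light at the center of the bullet covers the lattice saddles but not the peaks.

Fix $\kappa\in\mathcal K$ and $\varepsilon>0$ with $w_s+5\varepsilon\le h_0\le w_p-5\varepsilon$. Choose $\delta<1$ such that $h_*\ge h_0-\varepsilon$ for $|X|\le5\delta$. On the circle $x^2+y^2=\pi^2/4$ we have $|x|+|y|\ge\pi/2$, hence $f_0\le W$. We can therefore choose $d<1/4$ such that $w_0\le w_s+\varepsilon$ within distance $2d$ of this circle, and $w_0\ge w_p-\varepsilon$ within distance $d$ of the origin.

Let $T$ be the union of the tubes $T_P(0)$. Let $T'$ be the same union with $d$ and $\delta$ doubled in Eq. (6). It does not meet the channels. Finally, put

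$$\mathcal D=\left\{\rho\ge0:\ \textstyle\int\rho=1,\ |Z_1|,|Z_2|\le\delta\right\},\qquad F_0=\inf_{\mathcal D}F,\qquad C_0=F_*+1 .$$

Call a unit-mass density *admissible* if $F[\rho]\le C_0$ and all $|Z_i|\le1$. For such a density, $\Phi[\rho](Y)\le2C_0$ at some point $Y$. By Chebyshev's inequality, the mass farther than $M$ from $Y$ is at most $2C_0/(\kappa k(M))$. For large $D$, this keeps $Y$ within a bounded distance of $Z$. Thus there is $M_0$, independent of $L$ and $\theta$, such that

$$\int_{|X|\le M_0}\rho\ge\frac12,\qquad\int_{|X|>M_0+M}\rho\le\frac{2C_0}{\kappa k(M)}. \tag{11}$$

The first bound keeps the slope of the equation for $Z_i$ away from zero. Removing a small mass $\ell$ therefore shifts the center by $O(\ell)$. We also note that dividing a density by $1-\ell$, with $\ell\le1/2$, multiplies $F$ or $H$ by at most $(1-\ell)^{-2}\le1+6\ell$.

**Lemma 2.** *Let $L_j\to\infty$ and $\theta_jL_j\to0$. Then $\limsup F_0\le F_*$. If $\rho_j\in\mathcal D$ have $Z_3=0$, centers tending to $Z$, and $\limsup F[\rho_j]\le F_*$, then*

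$$\rho_j-\big(h_*(X-Z)-w_0(L_jX_\perp)\big)_+\to0\quad\text{in }L^1\cap L^2, \tag{12}$$

*and $\nabla\Phi[\rho_j]\to-\nabla h_*(X-Z)$ locally uniformly.*

*Proof.* On bounded sets, $w-w_0(L_jX_\perp)\to0$ and $k\to|X|^6$ uniformly. The normalized trial density $(h_*-w_0(L_jX_\perp))_+$ has center 0, and periodic averaging shows that its value of $F$ tends to $F_*$. This proves the first claim.

By Eq. (11), the $\rho_j$ are tight. A subsequence converges weakly in $L^2$ to a unit-mass density $\sigma$ with center $Z$. For continuous, compactly supported $h\ge0$, we have the pointwise inequality

$$w\rho+\tfrac12\rho^2\ge h\rho-\tfrac12(h-w)_+^2+\tfrac12\left[\rho-(h-w)_+\right]^2. \tag{13}$$

Drop the last term, integrate, average, and take the supremum over $h$. This gives $\liminf\int(w\rho_j+\rho_j^2/2)\ge\int e(\sigma)$. The interaction term is also lower semicontinuous. Hence $F_\infty[\sigma]\le F_*$, so $\sigma=\sigma_*(X-Z)$ by Lemma 1, and both parts of $F$ converge separately.

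Now use Eq. (13) with $h=(h_*(X-Z))_+$, for which $h\sigma-p(h)=e(\sigma)$. The integral of the last term must tend to zero. This proves Eq. (12) in $L^2$, and tightness gives it in $L^1$.

Finally, $k(X+Y)\le64[k(X)+k(Y)]$, so $\Phi[\rho_j]$ is locally bounded, uniformly in $j$. Since $|\nabla k|\le6k^{5/6}$, Hölder's inequality and Eq. (11) make the contribution of the tails to $\nabla\Phi[\rho_j]$ uniformly small. The remaining part converges by weak convergence. ∎

**Lemma 3.** *Fix $L$ large. Let admissible densities $\rho_n$ converge weakly in $L^2$ to $\rho$, with $\int\rho=1-\ell$. Then $\ell\le1/2$,*

$$\liminf F[\rho_n]\ge F[\rho]+\tfrac12\kappa D^6\ell, \tag{14}$$

*and $|Z_i[\rho]-Z_i[\rho_n]|<\delta/2$ for large $n$.*

*Proof.* Equation (11) gives $\ell\le1/2$. Keep in $F[\rho_n]$ only the terms internal to the ball $|X|\le M$, and the interaction of this ball with $|X|>M'$. Letting $n$, $M'$ and $M$ tend to infinity, in this order, gives the lower bound $F[\rho]+\kappa D^6\ell(1-\ell)$. In particular, $\ell=O(D^{-6})$, which bounds the shift of the center. ∎

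From now on we assume $\kappa D^6>12C_0$. The next statement shows that the twist pins the bullet and that the channels are empty.

**Proposition.** *There are $L_0,c_0,c_1>0$ such that, for $L\ge L_0$ and $0<|\theta|L\le c_0$, we have $F_0<C_0$ and:*

*(a) If $\rho\in\mathcal D$ and $F[\rho]\le F_0+c_1\theta^2L^2$, then $|Z_1|,|Z_2|<\delta/2$.*

*(b) Every minimizing sequence in $\mathcal D$ with $Z_3=0$ has a subsequence converging in $L^1\cap L^2$ to a minimizer.*

*(c) Every minimizer with $Z_3=0$ has the form $\rho=(h-w)_+$, where $h=\mu-\Phi[\rho]$ and $\mu$ is a constant. Moreover, $h-w\ge2\varepsilon$ on $T'$, and $w-h\ge2\varepsilon$ in all channels.*

*Proof.* The bound $F_0<C_0$ follows from Lemma 2.

(a) Suppose the claim is false. Then there are $L_j\to\infty$, $0\ne\theta_jL_j\to0$ and $\rho_j\in\mathcal D$ with $F[\rho_j]\le F_0+o(\theta_j^2L_j^2)$, whose centers tend to $Z=(Z_\perp,0)$ with $Z_\perp\neq0$. Lemma 2 applies.

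Remove the mass $\ell_j$ outside a large fixed ball of radius $M$, and renormalize. The removal lowers $F$ by at least $\frac12\kappa k(M-M_0)\ell_j$, and the renormalization raises it by at most $6C_0\ell_j$. For large $M$, the value of $F$ does not increase and $\ell_j\to0$. So we may assume that the $\rho_j$ are supported in this ball and still satisfy Eq. (12), with centers tending to $Z$.

The terms linear in $\theta$ cancel in Eq. (2), because $V_1\theta_1+V_2\theta_2=0$. Taylor expansion gives, uniformly on bounded sets,

$$w=w_0(LX_\perp)-\beta\theta^2L^2\,\omega'(f_0)\left[X_2^2\cos(2LX_1)+X_1^2\cos(2LX_2)\right]+o(\theta^2L^2), \tag{15}$$

where $\beta=V_1V_2/W$ and $f_0$ is evaluated at $LX_\perp$.

Choose transverse lattice vectors $Y_j\in(\pi/L_j)\mathbb Z^2$ tending to $Z_\perp$. The translated densities $\rho_j(X+Y_j)$ belong to $\mathcal D$ for large $j$. The translation changes only the term $\int w\rho_j$, and it preserves all periodic factors in Eq. (15). By Eq. (12) and periodic averaging,

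$$\frac{F[\rho_j]-F[\rho_j(\cdot+Y_j)]}{\theta_j^2L_j^2}\to\beta\int\Gamma(h_*(X-Z))\left(|X_\perp|^2-|X_\perp-Z_\perp|^2\right)=\beta|Z_\perp|^2\int\Gamma(h_*).$$

Here $\Gamma(h)=-\langle G(f_0)\cos2x\rangle$ and $G(f)=(h-\omega(f))_+\omega'(f)$. Since $f_0-W=W(\cos2x+\cos2y)/2$, symmetry gives

$$\Gamma(h)=-W^{-1}\big\langle[G(f_0)-G(W)](f_0-W)\big\rangle .$$

For $h>0$, the function $G$ is nonincreasing and nonconstant on $[0,2W]$, so $\Gamma(h)>0$. The translation thus takes $F$ below $F_0$, which is a contradiction.

(b) Let $\rho$ be a weak limit, of mass $1-\ell$. By (a) and Lemma 3, $\rho/(1-\ell)\in\mathcal D$, and

$$F_0\le F[\rho/(1-\ell)]\le F_0-\left(\tfrac12\kappa D^6-6C_0\right)\ell .$$

Hence $\ell=0$ and $F[\rho]=F_0$. Each term of $F$ is lower semicontinuous, so the $L^2$ norms converge. Convergence is therefore strong in $L^2$ and, as no mass is lost, in $L^1$.

(c) By (a), the constraint on the center is inactive, so the Euler-Lagrange equation is $\rho=(h-w)_+$. Take any sequence of minimizers with $L_j\to\infty$ and $\theta_jL_j\to0$, whose centers converge to $Z$. By Lemma 2, $h_j-h_*(X-Z)$ is a constant plus $o(1)$, locally uniformly. The constant tends to zero by Eq. (12) and the strict monotonicity of $g$.

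In particular, $\mu_j$ is bounded. Since $\Phi[\rho_j]\ge\frac12\kappa k(|X|-M_0)$ for $|X|>M_0$, we have $h_j<0$ outside a fixed ball. Thus $h_j\le h_0+o(1)$ everywhere. On $T'$ we have $|X-Z|\le5\delta$ for large $j$, so $h_j\ge h_0-\varepsilon-o(1)$ there. The choice of $\varepsilon$ and $d$ gives both inequalities. ∎

### 3.2 Vortex LBs

Fix $L$ and $\theta$ as in the Proposition, and let $\Lambda\to\infty$. Constants may now depend on $L$ and $\theta$, but not on $\Lambda$. Put

$$\mathcal S=\{u\in H^1:\ |u|^2\in\mathcal D\},\qquad H_0=\inf_{\mathcal S}H .$$

Approximating the square root of a minimizer of $F$ by smooth functions shows that $H_0/\Lambda\to F_0$.

Call $u_n\in\mathcal S$ a *low sequence* if $\Lambda_n\to\infty$ and $H[u_n]\le H_0+E$ for some fixed $E$. Its densities $\rho_n=|u_n|^2$ form a minimizing sequence for $F$. After shifting $X_3$ and passing to a subsequence, we may assume that $Z_3=0$ and that $\rho_n\to\rho=(h-w)_+$ in $L^1\cap L^2$. Then $\Phi[\rho_n]\to\Phi[\rho]$ uniformly, together with its gradient. By (a), a unit-mass density that differs from $\rho_n$ by $o(1)$ in $L^1$ still belongs to $\mathcal D$.

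We use three elementary facts. First, if $\int\xi=0$, then for any constant $\mu$,

$$F[\rho+\xi]-F[\rho]\le\int(w+\rho+\Phi[\rho]-\mu)\xi+\frac12\int\xi^2+\frac{\kappa D^6}2\left(\int|\xi|\right)^2. \tag{16}$$

Second, for a smooth real $a$ with bounded derivatives and a real $v\in H^1$,

$$\int\left|\nabla\sqrt{a^2|u|^2+v^2}\right|^2\le\int a^2|\nabla u|^2-\int a\nabla^2a\,|u|^2+\int|\nabla v|^2. \tag{17}$$

This holds because the square root is the modulus of the vector $(au,v)$.

Third, winding numbers are semicontinuous, by the standard slicing argument (cf. Refs. [12,13]). Let $u_n\to u$ weakly in $H^1$ of a tube. The Sobolev inequality on circles gives

$$\int\sup_{\rm circle}|u_n-u|^2\,dr\,dX_3\le C\|u_n-u\|_{L^2}\|u_n-u\|_{H^1}\to0 .$$

Any subsequence thus has a further subsequence converging uniformly on almost every circle. Let $\mathcal F_S(u)$ be the fraction of circles on which $u$ has no zero and winds $S$ times. Fatou's lemma gives

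$$\liminf\mathcal F_S(u_n)\ge\mathcal F_S(u). \tag{18}$$

In particular, having a given charge is an open condition in $H^1$.

**Lemma 4.** *Fix $E$. For large $\Lambda$, every $u\in\mathcal S$ with $H[u]\le H_0+E$ has a charge at each $P\in\mathcal P$. The corresponding fraction of circles tends to 1, uniformly, as $\Lambda\to\infty$.*

*Proof.* It suffices to show that every low sequence has a subsequence along which the fractions tend to 1. We first bound $\nabla u_n$ on $T$.

Choose a smooth $\chi$, supported in $T'$, with $0\le\chi\le\chi_0$ and $\chi=\chi_0$ on $T$. Take $\chi_0>0$ so small that $\chi_0^2+\kappa D^6\int\chi^2\le1$. On $T'$, define

$$\rho_n^*=\mu_n-\Phi[\rho_n]-w,$$

with $\mu_n$ fixed by $\int\chi^2(\rho_n^*-\rho_n)=0$. By (c), $\mu_n\to\mu$ and $\rho_n^*\to\rho$ in $C^1(T')$. Hence $\rho_n^*\ge\varepsilon$ for large $n$.

The density $\tilde\rho_n=(1-\chi^2)\rho_n+\chi^2\rho_n^*$ belongs to $\mathcal D$. Equation (16) and the Cauchy-Schwarz inequality give

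$$F[\tilde\rho_n]-F[\rho_n]\le-\frac12\int\chi^2(\rho_n^*-\rho_n)^2\le0 .$$

Apply Eq. (17) with $a=\sqrt{1-\chi^2}$ and $v=\chi\sqrt{\rho_n^*}$. It follows that

$$H_0\le H[\sqrt{\tilde\rho_n}]\le H[u_n]-\int\chi^2|\nabla u_n|^2+C .$$

Therefore $\int_T|\nabla u_n|^2\le(E+C)/\chi_0^2$, independently of $\Lambda_n$.

On each tube, a subsequence of $u_n$ converges weakly in $H^1$ to $\sqrt\rho\,\phi$, where $\phi\in H^1$ and $|\phi|=1$. Let $\vartheta$ be the azimuthal angle. For almost every circle,

$$N(r,X_3)=\frac1{2\pi}\oint\operatorname{Im}(\bar\phi\,\partial_\vartheta\phi)\,d\vartheta$$

is an integer. In the sense of distributions, $\partial_rN=\pi^{-1}\oint\operatorname{Im}(\partial_r\bar\phi\,\partial_\vartheta\phi)\,d\vartheta$. This vanishes, because both derivatives of $\phi$ are real multiples of $i\phi$. The same holds for the derivative in $X_3$. So $N$ is constant, and Eq. (18) completes the proof. ∎

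**Lemma 5.** *For each $S_{\max}$ there is $E_1$, independent of $\Lambda$, with the following property. For large $\Lambda$, every set of charges $|S_P|\le S_{\max}$ is realized by some $\tilde u\in\mathcal S$ with $H[\tilde u]\le H_0+E_1$.*

*Proof.* Take a low sequence with $E=1$. Choose a smooth $a(X_\perp)\in[0,1]$ that equals 1 outside the channels and vanishes within distance $d/(2L)$ of each $P$. Put $\hat\chi=\chi/\|\chi\|_2$, and

$$q_n=\int(1-a^2)\rho_n,\qquad\tilde\rho_n=a^2\rho_n+q_n\hat\chi^2 .$$

This moves light from the channels into $T'$. By (c), $q_n\to0$, so $\tilde\rho_n\in\mathcal D$.

In the channels, $w+\Phi[\rho_n]-\mu\ge\varepsilon$ for large $n$. On $T'$, $w+\rho_n+\Phi[\rho_n]-\mu\to0$ in $L^2$. Equation (16) gives

$$F[\tilde\rho_n]-F[\rho_n]\le-\varepsilon q_n-\int(1-a^2)\rho_n^2+\frac12\int(1-a^2)^2\rho_n^2+o(q_n)\le0 .$$

Now set

$$\tilde u=\sqrt{\tilde\rho_n}\,e^{i\Theta},\qquad\Theta=\sum_{P\in\mathcal P}S_P\arg(X_\perp-P).$$

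The gradient of $\Theta$ is bounded on the support of $a$. By Eq. (17),

$$H[\tilde u]\le H_0+1+\|a\nabla^2a\|_\infty+\|\nabla\hat\chi\|_2^2+\sup_{\operatorname{supp}a}|\nabla\Theta|^2\le H_0+E_1 .$$

The constant $E_1$ depends neither on the sequence nor on its limit. Every sequence $\Lambda_n\to\infty$ has a subsequence for which the construction works, so it works for all large $\Lambda$.

By Lemma 4, $\tilde u$ has a charge at each $P$. A circle of $T_P$ encloses no other peak, so this charge is $S_P$. ∎

*Proof of the Theorem.* Take $\Lambda$ so large that Lemma 5 holds, Lemma 4 holds with $E=E_1+1$, and

$$(H_0+E_1+1)/\Lambda\le\min(C_0,\ F_0+c_1\theta^2L^2).$$

Define

$$\mathcal A=\{u\in\mathcal S:\ H[u]<H_0+E_1+1,\ u\text{ has charges }S_P\},\qquad H_{\mathcal A}=\inf_{\mathcal A}H .$$

The set $\mathcal A$ is nonempty by Lemma 5. It is open in the unit-norm sphere by (a) and Eq. (18). By Lemma 4, it is also closed relative to the part of the sphere where $H<H_0+E_1+1$. Hence a continuous path on the sphere cannot leave $\mathcal A$ while $H$ stays below this level.

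*Existence.* Let $u_n\in\mathcal A$ be a minimizing sequence with $Z_3=0$. Let $u$ be a weak $H^1$ limit, with $\|u\|_2^2=1-\ell$. By (a) and Lemma 3, $v=u/\sqrt{1-\ell}$ belongs to $\mathcal S$, has $|Z_3|<\delta/2$, and satisfies

$$H[v]\le H_{\mathcal A}-\Lambda\left(\tfrac12\kappa D^6-6C_0\right)\ell. \tag{19}$$

By Lemma 4, $v$ has some charges $S_P'$. The tubes $T_P(Z_3)$ and $T_P(0)$ share more than $3/4$ of their circles. So $v$ winds $S'_P$ times on more than half of the circles of $T_P(0)$, and by Eq. (18) so does $u_n$ for large $n$. This forces $S_P'=S_P$.

Thus $v\in\mathcal A$, and Eq. (19) gives $\ell=0$ and $H[u]=H_{\mathcal A}$. Each term of $H$ then converges, so $u_n\to u$ strongly in $H^1$. The set $\mathcal G$ of minimizers is therefore nonempty and compact modulo shifts of $X_3$.

*Stationary solutions.* Since $\mathcal A$ is open, each $u\in\mathcal G$ solves

$$-\nabla^2u+\Lambda\left(w+|u|^2+\Phi[|u|^2]\right)u=\Lambda\mu u .$$

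Multiplying by $\bar u$ and integrating gives $\mu\le2H[u]/\Lambda\le2C_0$. At infinity, $\Phi\to\kappa D^6>\mu$, so $u$ decays exponentially by the usual comparison argument. In the original variables,

$$b=V_0(1+\kappa D^6-\mu)>V_0 .$$

This proves (i). Statement (ii) follows from Lemma 4 and from (c), because elements of $\mathcal G$ form low sequences.

*Stability.* Let the initial data of solutions $u_n(\zeta)$ approach $\mathcal G$. Put $v_n=u_n/\|u_n\|_2$. The conservation laws and the nonnegativity of the terms of $H$ give $H[v_n(\zeta)]\to H_{\mathcal A}$, uniformly in $\zeta$. For large $n$, the path $v_n(\zeta)$ starts in $\mathcal A$ and cannot leave it, so it keeps its charges.

For any choice of $\zeta_n$, the functions $v_n(\zeta_n)$ form a minimizing sequence in $\mathcal A$. By the compactness just proved, their distance from $\mathcal G$ tends to zero, and so does that of $u_n(\zeta_n)$. This proves (iii). ∎

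Two comments relate these states to earlier results. First, all linear modes have $b\le V_0$, so the present LBs lie in the semi-infinite gap. Second, there is no conflict with the vorticity cutoff in lattices with fourfold symmetry [5,20]. That rule concerns the central singularity of a symmetric field. We impose no symmetry and measure the charge on the bright ring around a channel. Inside the dark channel, the singularity may split into several vortex lines.

## 4. Conclusion

We have proved that the Rydberg-gas model with an ML supports stable 3D LBs of any vorticity, which answers the question left open in Ref. [6]. The nonlocal attraction binds the pulse, the local repulsion fills the lattice up to a level between its saddles and its peaks, and the twist pins the resulting perforated bullet. Inserting a given set of charges raises the Hamiltonian by an amount that stays bounded as the lattice deepens, whereas the barrier against changing them diverges. As a result, $(2S_{\max}+1)^{|\mathcal P|}$ distinct stable families coexist at the same parameters and the same pulse energy.

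The result has three limitations. Stability is proved for each set $\mathcal G$, which we have not shown to be a single orbit of the symmetry group. The twist angle must be small and nonzero. The thresholds for $R$, $\theta$ and $V_0$ come from compactness arguments and are not explicit, so we do not claim that they include the parameters simulated in Ref. [6], or that they lie within the weak-probe range in which Eq. (1) was derived. Computing these thresholds and extending the pinning argument to large twist angles are natural next steps.
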